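# The comparison principle for degenerate complex Monge–Ampère flows, by convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the global comparison principle of Eyssidieux, Guedj and Zeriahi for degenerate complex Monge–Ampère flows. We maximize the subsolution over a short time interval, convolve it in space, and use the result as a test function for the supersolution. This replaces the Jensen–Ishii maximum principle and the local parabolic theory behind the earlier proofs. The original statement is false at some points. We determine these points exactly and prove it at all the others, with no monotonicity or regularity assumption on the background forms.

## 1. Introduction

### 1.1 Setting

Let $X$ be a compact connected complex manifold of dimension $n$, and let $X_T=[0,T)\times X$. We consider
$$(\omega_t+dd^c\varphi)^n=e^{\dot\varphi+F(t,x,\varphi)}\mu. \tag{1}$$
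The real $(1,1)$-forms $\omega_t$ are continuous in $(t,x)$. The function $F$ is continuous and non-decreasing in its last variable. The volume form $\mu\ge0$ is continuous and independent of $t$. A positive continuous factor depending on $(t,x)$ is allowed, since it can be absorbed in $F$.

Test functions $q$ are $C^1$ in $t$ and $C^2$ in $x$. We say that $q$ *touches $u$ from above* (*below*) at a point if $u-q$ has a local maximum (minimum) there. "Bounded" means bounded on $[0,S]\times X$ for each $S<T$. The definitions of [EGZ15, EGZ16] are as follows.

- A *subsolution* is a bounded upper semicontinuous (usc) function $\varphi$ such that $(\omega_t+dd^cq)^n\ge e^{\dot q+F(t,x,\varphi)}\mu$ wherever $t>0$ and $q$ touches $\varphi$ from above.
- A *supersolution* is a bounded lower semicontinuous (lsc) function $\psi$ such that $(\omega_t+dd^cq)^n\le e^{\dot q+F(t,x,\psi)}\mu$ wherever $t>0$, $q$ touches $\psi$ from below, and $\omega_t+dd^cq\ge0$.

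### 1.2 The theorem and its history

The main comparison theorem of Eyssidieux, Guedj and Zeriahi [EGZ16, Theorem A] asserts that every subsolution $\varphi$ and supersolution $\psi$ satisfy
$$\varphi(t,x)-\psi(t,x)\le M:=\max_X\big(\varphi(0,\cdot)-\psi(0,\cdot)\big)_+ \tag{2}$$
on $X_T$. Its precise form [EGZ16, Corollaries 2.4 and 2.6] takes $\mu$ independent of $t$ and assumes:

**(K)** $X$ is Kähler, the $\omega_t$ are closed with $C^2$ local potentials, and $\omega_t\ge\theta$ for a smooth closed form $\theta\ge0$ with $\int_X\theta^n>0$.

It also assumes that $t\mapsto\omega_t$ is monotone or "regular", that $F$ is uniformly Lipschitz in its last variable, and that $F(\cdot,\cdot,0)$ is bounded above. We need none of these three assumptions.

The *ample locus* $\operatorname{Amp}(\alpha)$ of a closed form $\alpha$ is the union of the sets $\{\rho>-\infty\}$, where $\rho$ is quasi-plurisubharmonic (quasi-psh) with analytic singularities and $\alpha+dd^c\rho$ dominates a Hermitian metric. Such a $\rho$ is finite and continuous off a proper analytic set. Under (K), such a $\rho$ exists for $\theta$ by [DP, Theorem 2.12] and [De]. If the class of $\theta$ is Kähler, then $\operatorname{Amp}(\theta)=X$.

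Streets found a gap in the proof of Theorem A; see [St] and the introduction of [EGZ18]. The authors then proved comparison in the ample locus for regular families [EGZ18]. The strongest version we know, with the simplest proof, is due to Tô [Tô]. He proves (2) on $[0,T)\times\operatorname{Amp}(\theta)$ without regularity, and also treats big classes.

Tô's proof rests on the local comparison result [EGZ18, Corollary 3.9]. The local theory of [EGZ15, EGZ18] in turn uses regularization in time and the Jensen–Ishii maximum principle, hence Jensen's lemma and Alexandrov's theorem.

Some restriction on $(t,x)$ is unavoidable, because Theorem A is false as printed.

**Example 1.** Let $X$ be the blow-up of a torus of dimension $n\ge2$ at a point, with exceptional divisor $E$. Let $\omega_t=\theta$ be the pullback of a flat Kähler form, and take $\mu=\theta^n$, $F=0$, $T=1$. All the hypotheses of [EGZ16] hold, and $\varphi=0$ is a solution.

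The lsc function $\psi=-t\,\mathbf 1_E$ is a supersolution. This is clear off $E$. If $q$ touches $\psi$ from below at $(t,x)$ with $x\in E$, then $q(t,\cdot)|_E$ has a local maximum at $x$. Since $\theta|_E=0$, the form $\theta+dd^cq$ is not positive definite. So if it is semipositive, its top power is zero.

Here $M=0$, but $\varphi-\psi=t$ on $E$.

**Example 2.** The introduction of [EGZ16] lets $\mu$ depend arbitrarily on $t$. In that generality (2) fails even for a fixed Kähler form $\omega$. Take $F=0$, $T=2$, $\mu=|t-1|\,\omega^n$, and
$$\psi(t)=-\int_0^t\log|s-1|\,ds,\qquad \varphi=\psi+\mathbf 1_{\{t\ge1\}}.$$
Both functions are classical solutions for $t\neq1$. Since $\psi'(1)=+\infty$, no test function touches $\varphi$ from above or $\psi$ from below at $t=1$. So $\varphi$ is a subsolution, $\psi$ is a supersolution, and (2) fails.

### 1.3 Results

**Theorem 1.** *Let $\rho$ be quasi-psh and $\kappa$ a Hermitian metric, with $\omega_t+dd^c\rho\ge\kappa$ for all $t$. Put $\Omega=\{\rho>-\infty\}$. Then every subsolution $\varphi$ and supersolution $\psi$ of (1) satisfy*
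$$\sup_{[0,T)\times\Omega}(\varphi-\psi)\le\sup_\Omega\big(\varphi(0,\cdot)-\psi(0,\cdot)\big)_+.$$
*If $\Omega$ is open, $\varphi$ and $\psi$ need only be defined on $[0,T)\times\Omega$.*

**Theorem 2 (Theorem A in sharp form).** *Assume (K). Let $\varphi$ be a subsolution and $\psi$ a supersolution.*

*(a) Inequality (2) holds on $[0,T)\times\operatorname{Amp}(\theta)$.*

*(b) It holds on all of $X_T$ if $\psi$ is continuous in $x$.*

*(c) It holds at every $(t,x)$ with $x\in\operatorname{Amp}(\omega_t)$.*

*(d) If $t>0$ and $x\notin\operatorname{Amp}(\omega_t)$, it fails at $(t,x)$ for some supersolution with the same initial values as $\psi$.*

Part (a) is the corrected Theorem A of [EGZ18, Tô]. The main contribution of this paper is its proof, given in full in Section 2. That proof uses only semicontinuity, the arithmetic–geometric mean (AM–GM) inequality, and the basic properties of subharmonic functions. It quotes no result from viscosity theory and no existence theorem for Monge–Ampère equations.

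Parts (c) and (d), proved in Section 3, are new to our knowledge. They show that under (K) we obtain Theorem A at every point where it is true. Section 4 derives the corresponding form of the existence result [EGZ16, Theorem B].

Several ingredients are borrowed. Mixing in a small multiple of $\rho$ is Tsuji's trick [Ts], used in [EGZ18, Tô]. Writing the determinant as an infimum of traces is due to Gaveau [Ga], and was used in [EGZ11] to convolve elliptic subsolutions. Doubling the time variable is standard [CIL]. Our last use of AM–GM is a scalar form of Tô's use of the concavity of $\log\det$. The new step is Lemma 4, which connects these ingredients without the Jensen–Ishii principle.

## 2. Proof of the comparison principle

In coordinates we identify $(1,1)$-forms with Hermitian matrices, so that $dd^c|z|^2=I$. For $A\ge0$ put $D(A)=(\det A)^{1/n}$. The statement "$D(A)\ge a$" includes the assertion $A\ge0$.

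If $q$ touches a subsolution from above, then $A=\omega_t+dd^cq$ is automatically semipositive. Indeed, adding nonnegative quadratic forms to $q$ gives $\det(A+A')\ge0$ for all $A'\ge0$. This is impossible if $A$ has a negative eigenvalue.

We use the following observation twice.

**(∗)** *Suppose usc functions $G_j$ decrease to $G$ on a compact set, and $G$ has a unique maximum point $y$. Then any maximum points $y_j$ of $G_j$ converge to $y$.*

Indeed, $G_m(y_j)\ge G_j(y_j)\ge G(y)$ for $j\ge m$. So every cluster point $y'$ satisfies $G_m(y')\ge G(y)$ for all $m$, and hence $y'=y$.

### 2.1 Convolution

**Lemma 3.** *Let $U$ be bounded and usc on a ball in $\mathbb C^n$, and let $a\ge0$. Suppose $D(dd^cq)\ge a$ wherever $q$ touches $U$ from above. Let $w$ be psh with $dd^cw\ge cI$, where $c>0$. Then on any smaller ball, $U+w$ is the decreasing limit of smooth functions $V_j$ with $D(dd^cV_j)\ge a+c$.*

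*Proof.* For a Hermitian matrix $H>0$ with $\det H=1$, put $\Delta_H=\frac1n\operatorname{tr}(H\,dd^c\,\cdot\,)$. This is the Laplacian in suitable linear coordinates. By AM–GM, $\Delta_Hw\ge c$, and $\Delta_Hq\ge a$ wherever $q$ touches $U$ from above.

Choose a quadratic $Q$ with $\Delta_HQ=1$. We claim that $U-aQ$ is $\Delta_H$-subharmonic. Otherwise there is a $\Delta_H$-harmonic $g$ on a relatively compact subdomain such that $U-aQ-g$ is nonpositive on the boundary and positive somewhere inside. For small $\eta>0$, the function $q=g+(a-\eta)Q$ then touches $U$ from above at an interior point. This is impossible, since $\Delta_Hq<a$.

Thus $\Delta_H(U+w)\ge a+c$ as distributions. Taking $H=I$ shows that $U+w$ is subharmonic, so its standard radial convolutions $V_j$ decrease to it.

At each point, $A=dd^cV_j$ satisfies $\frac1n\operatorname{tr}(HA)\ge a+c>0$ for every $H$. Varying $H$ among the matrices diagonal in an eigenbasis of $A$ shows that $A>0$. The choice $H=D(A)A^{-1}$ then gives $D(A)\ge a+c$. ∎

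### 2.2 Removing the time variable

**Lemma 4.** *On an open subset of $\mathbb R\times\mathbb C^n$, let $u$ be bounded and usc, and let $v$ be bounded and lsc. Let $a,b\ge0$ be continuous functions such that*

- *$D(dd^cq)\ge a(t,z,u,\dot q)$ wherever $q$ touches $u$ from above;*
- *$D(dd^cq)\le b(t,z,v,\dot q)$ wherever $q$ touches $v$ from below and $dd^cq\ge0$.*

*Let $w(z)$ be psh with $dd^cw\ge\varepsilon I$, where $\varepsilon>0$, and let $k>0$. Suppose*
$$u(t,z)+w(z)-v(s,z)-k(t-s)^2$$
*has a finite local maximum at $(t_0,s_0,z_0)$. Then, with $\sigma=2k(t_0-s_0)$,*
$$a\big(t_0,z_0,u(t_0,z_0),\sigma\big)+\varepsilon\le b\big(s_0,z_0,v(s_0,z_0),\sigma\big).$$

*Proof.* Write the conclusion as $a_0+\varepsilon\le b_0$. Assume $z_0=0$, fix $\lambda\in(0,1)$, and put
$$\begin{aligned}
\tilde u(t,z)&=u(t_0+t,z)-u(t_0,0)-\sigma t-3kt^2,\\
\tilde v(s,z)&=v(s_0+s,z)-v(s_0,0)-\sigma s+3ks^2,\\
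\tilde w(z)&=w(z)-w(0)-(1-\lambda)\varepsilon|z|^2.
\end{aligned}$$
These functions vanish at the origin. Since $(t-s)^2\le2(t^2+s^2)$, near the origin we have
$$\tilde u(t,z)+\tilde w(z)-\tilde v(s,z)\le-k(t^2+s^2)-(1-\lambda)\varepsilon|z|^2. \tag{3}$$

Choose $r,\gamma>0$ and a ball $B$ about $0$ with the following two properties.

1. If $|t|<r$, $z\in B$, $\tilde u(t,z)>-\gamma$, and a function $q$ of $z$ alone touches $\tilde u$ from above at $(t,z)$, then $D(dd^cq)\ge\lambda a_0$.
2. $\tilde u(\pm r,z)<-\gamma$ for all $z\in B$.

The first holds whenever $r,\gamma,B$ are small, because $a\ge0$ is continuous and $u$ is usc. By (3), $\tilde u(\pm r,0)\le-kr^2$, so the second holds after shrinking $\gamma$ and $B$.

Define a bounded usc function on $B$ by
$$U(z)=\max\Big\{\max_{|t|\le r}\tilde u(t,z),\ a_0|z|^2-\gamma\Big\}.$$
Let $q$ touch $U$ from above at $z$. If $U(z)=a_0|z|^2-\gamma$, then $dd^cq\ge a_0I$. Otherwise $U(z)=\tilde u(t,z)>-\gamma$ for some $t$. Then $|t|<r$ by property 2, so $q$ touches $\tilde u$ from above at $(t,z)$. In both cases $D(dd^cq)\ge\lambda a_0$.

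Lemma 3 now gives smooth functions $V_j\downarrow U+\tilde w$ with
$$D(dd^cV_j)\ge\lambda(a_0+\varepsilon).$$

The function $U(z)+\tilde w(z)-\tilde v(s,z)$ has a strict local maximum, equal to $0$, at the origin. This follows from (3), because $a_0|z|^2-\gamma+\tilde w-\tilde v$ is negative near the origin. By (∗), $V_j-\tilde v$ has local maxima at points $(s_j,z_j)\to0$, with nonnegative maximum values. Hence
$$\limsup_j\tilde v(s_j,z_j)\le\limsup_jV_j(z_j)\le\inf_mV_m(0)=0.$$
Since $\tilde v$ is lsc, $\tilde v(s_j,z_j)\to0$.

The smooth function $V_j$ touches $\tilde v$ from below at $(s_j,z_j)$. Therefore
$$\lambda(a_0+\varepsilon)\le b\big(s_0+s_j,\,z_j,\,v(s_0+s_j,z_j),\,\sigma-6ks_j\big)\longrightarrow b_0.$$
Let $\lambda\to1$. ∎

### 2.3 A maximum principle

**Proposition 5.** *Let $\varphi$ be a subsolution and $\psi$ a supersolution near $(\hat t,\hat x)$, where $\hat t>0$. Near $\hat x$, let $\rho$ be quasi-psh and $\kappa$ a Hermitian metric, with $\omega_{\hat t}+dd^c\rho\ge5\kappa$. Let $0<\varepsilon<1$ and let $h(t)$ be smooth. Suppose*
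$$W=(1-\varepsilon)\varphi+\varepsilon\rho-\psi-h \tag{4}$$
*has a finite local maximum at $(\hat t,\hat x)$, and $\varphi\ge\psi$ at that point. Then, at that point,*
$$e^{h'(\hat t)/\varepsilon}\,\kappa^n\le e^{F(\hat t,\hat x,\varphi)}\mu.$$

*Proof.* Adding $(t-\hat t)^2$ to $h$, we may assume $W\le W(\hat t,\hat x)-(t-\hat t)^2$ nearby. Take coordinates centered at $\hat x$ with $\kappa(\hat x)=I$, and write $\mu=f\,(dd^c|z|^2)^n$. Let $P(z)$ be the Hermitian quadratic form with $dd^cP=\omega_{\hat t}(\hat x)$. Put
$$u=(1-\varepsilon)(\varphi+P+\varepsilon|z|^2)-h,\qquad v=\psi+P-\varepsilon|z|^2,\qquad w=\varepsilon(\rho+P-3|z|^2).$$
Then $u+w-v=W-\varepsilon(1+\varepsilon)|z|^2$ has a strict local maximum at $(\hat t,0)$.

Near this point, $dd^cw\ge\varepsilon I$ and $dd^cP-\varepsilon I\le\omega_t\le dd^cP+\varepsilon I$. So the definitions of subsolution and supersolution give the hypotheses of Lemma 4, with
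$$\begin{aligned}
a(t,z,u,\tau)&=(1-\varepsilon)\Big[f(z)\exp\Big(\frac{\tau+h'(t)}{1-\varepsilon}+F(t,z,\varphi)\Big)\Big]^{1/n},\\
b(s,z,v,\tau)&=\big[f(z)\exp\big(\tau+F(s,z,\psi)\big)\big]^{1/n}.
\end{aligned}$$
Here $\varphi$ and $\psi$ are expressed through $(t,z,u)$ and $(s,z,v)$ by the formulas above.

By (∗), as $k\to\infty$ the functions $u(t,z)+w(z)-v(s,z)-k(t-s)^2$ have local maxima at points $(t_k,s_k,z_k)\to(\hat t,\hat t,0)$. The maximum values are at least $(u+w-v)(\hat t,0)$. Since $u$, $w$ and $-v$ are usc, each of these three terms converges to its value at $(\hat t,0)$. Thus
$$\varphi_k:=\varphi(t_k,z_k)\to\varphi(\hat t,0),\qquad \psi_k:=\psi(s_k,z_k)\to\psi(\hat t,0).$$

At these points Lemma 4 gives $a+\varepsilon\le b$, with the same $\tau=\sigma_k$ on both sides. In particular $f(z_k)>0$. By the weighted AM–GM inequality,
$$\Big(\frac a{1-\varepsilon}\Big)^{1-\varepsilon}\le a+\varepsilon\le b.$$
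Raise this to the power $n$ and cancel $e^{\sigma_k}f(z_k)^{1-\varepsilon}$:
$$e^{h'(t_k)+(1-\varepsilon)F(t_k,z_k,\varphi_k)}\le f(z_k)^\varepsilon\,e^{F(s_k,z_k,\psi_k)}.$$
Let $k\to\infty$ and use $F(\hat t,0,\psi)\le F(\hat t,0,\varphi)$. This gives $e^{h'(\hat t)}\le\big(f(0)\,e^{F(\hat t,0,\varphi)}\big)^\varepsilon$, which is the claim. ∎

### 2.4 Proof of Theorem 1 and of Theorem 2(a), (b)

*Proof of Theorem 1.* Rescale $\kappa$ and shift $\rho$ so that $\omega_t+dd^c\rho\ge5\kappa$ and $\rho\le0$. Adding a nonnegative constant to $\psi$ keeps it a supersolution. So we may assume $\varphi\le\psi$ on $\{0\}\times\Omega$.

Suppose $\varphi>\psi$ at a point $(t_*,x_*)$ with $x_*\in\Omega$. Fix $S\in(t_*,T)$ and put $h(t)=\delta/(S-t)$, with $\delta>0$ so small that $h(t_*)<(\varphi-\psi)(t_*,x_*)$. Define $W$ on $[0,S]\times X$ by (4), with value $-\infty$ where $t=S$ or $x\notin\Omega$. It is usc.

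For all small $\varepsilon$ we have $W(t_*,x_*)>0$. We also have $\varepsilon|\varphi|\le\delta/S\le h$, so $W\le\varphi-\psi$. At a maximum point $(\hat t,\hat x)$ of $W$ we therefore have $\hat x\in\Omega$, $\hat t<S$ and $\varphi>\psi$. In particular $\hat t>0$.

Since $h'\ge\delta/S^2$, Proposition 5 gives
$$e^{\delta/(\varepsilon S^2)}\le\sup_{[0,S]\times\Omega}e^{F(t,x,\varphi)}\frac{\mu}{\kappa^n}<\infty.$$
The right side does not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives a contradiction. ∎

*Proof of Theorem 2(a).* Since $\omega_t\ge\theta$, Theorem 1 applies to every $\rho$ in the definition of $\operatorname{Amp}(\theta)$. ∎

*Proof of Theorem 2(b).* Fix $t_0>0$ and a compact interval $J\subset(0,T)$ with $t_0$ in its interior. Work in a coordinate ball on which $\omega_t\le CI$ for $t\in J$. We claim that
$$\varphi(t_0,z)+C|z|^2\ \text{ is subharmonic.} \tag{5}$$
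This function is the decreasing limit of
$$U_k(z)=\max_{t\in J}\big(\varphi(t,z)-k(t-t_0)^2\big)+C|z|^2.$$
For large $k$ the maximum is attained inside $J$, because $\varphi$ is bounded. So any $q$ touching $U_k$ from above has $dd^cq\ge0$. By the proof of Lemma 3 with $a=0$, $U_k$ is subharmonic, and (5) follows.

By (a), $\varphi(t_0,\cdot)\le\psi(t_0,\cdot)+M$ almost everywhere. Average over shrinking balls, using (5) and the continuity of $\psi(t_0,\cdot)$. This gives the inequality everywhere. ∎

**Remark.** The proof also allows an arbitrary continuous $\mu(t,x)\ge0$ when $\varphi$ is locally Lipschitz in $t$, as in [EGZ16, Corollary 2.2]. In that case the numbers $\sigma_k$ in Proposition 5 are bounded. Replacing $f(s_k,z_k)$ by $f(t_k,z_k)$ then changes $b$ by $o(1)$. Since $b\ge\varepsilon$, this is a factor $1+o(1)$, which disappears in the limit.

## 3. The exact set where comparison holds

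*Proof of Theorem 2(c).* We use the standard fact that every proper analytic subset of $X$ is the set of poles of a quasi-psh function [DP, Lemma 2.1].

We may assume $M=0$. Let $t_0>0$ and $x_0\in\operatorname{Amp}(\omega_{t_0})$. Choose a quasi-psh $\rho\le0$ finite at $x_0$, a Hermitian metric $\kappa$, and an open interval $J\Subset(0,T)$ containing $t_0$, such that $\omega_t+dd^c\rho\ge6\kappa$ for $t\in J$. It suffices to show that
$$\Sigma=\{x:\ \rho(x)>-\infty\ \text{ and }\ \varphi(t,x)>\psi(t,x)\text{ for some }t\in J\}$$
is empty.

Suppose not, and let $Y$ be the smallest analytic set containing $\Sigma$. By (a), $Y\ne X$. By minimality, there is $x_*\in\Sigma\setminus Y_{\rm sing}$. Let $t_*\in J$ be a corresponding time.

Add to $\rho$ a small multiple of a nonpositive quasi-psh function whose set of poles is $Y_{\rm sing}$. We can keep $\omega_t+dd^c\rho\ge5\kappa$. Choose a smooth $h\ge0$ on $J$ that vanishes at $t_*$ and tends to $+\infty$ at the endpoints, and define $W$ by (4).

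Put $m=\varepsilon\sup_{J\times X}|\varphi|$. For small $\varepsilon$ we have $W(t_*,x_*)>m$. On the other hand, $W\le m$ wherever $\varphi\le\psi$ or $\rho=-\infty$, and in particular off $J\times Y$. So $W$ attains its maximum at a point $(\hat t,\hat x)$ where $\varphi>\psi$ and $\hat x$ is a smooth point of $Y$.

Choose coordinates at $\hat x$ in which $Y\subset\{z_1=0\}$. For every $N>0$, the function $W+5\varepsilon N|z_1|^2$ still has a local maximum at $(\hat t,\hat x)$. Indeed, it equals $W$ on $Y$, while off $Y$ we have $W\le m<W(\hat t,\hat x)$.

Apply Proposition 5 to $\rho+5N|z_1|^2$ and $\kappa+N\,dd^c|z_1|^2$. At $(\hat t,\hat x)$ it gives
$$e^{h'(\hat t)/\varepsilon}\big(\kappa+N\,dd^c|z_1|^2\big)^n\le e^{F(\hat t,\hat x,\varphi)}\mu.$$
This is false for large $N$. ∎

*Proof of Theorem 2(d).* We use the theorem of Collins and Tosatti [CT, Theorem 1.1]: for a nef and big class $\alpha$, the complement of the ample locus is the union of the irreducible positive-dimensional subvarieties $Y$ with $\int_Y\alpha^{\dim Y}=0$.

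Let $t_0>0$, $\omega=\omega_{t_0}$ and $x_0\notin\operatorname{Amp}(\omega)$. Take such a subvariety $Y$ through $x_0$. Since $\omega\ge0$, its restriction to $Y_{\rm reg}$ is degenerate at every point.

Redefine $\psi$ to equal $-L$ on $\{t_0\}\times Y$. For large $L$, the new function is bounded and lsc, and it violates (2) at $(t_0,x_0)$. To see that it is a supersolution, let $q$ touch it from below at $(t_0,y)$ with $y\in Y$. It suffices to show that $\omega+dd^cq$ is not positive definite there.

Suppose it is. In coordinates centered at $y$, choose $\eta>0$ with $\omega+dd^cq>\eta I$ near $y$. Choose a holomorphic germ $g$ at $y$ that vanishes on $Y_{\rm sing}$ but not identically on $Y$.

The function $q(t_0,\cdot)|_Y$ has a local maximum at $y$. So for small $\eta'>0$, the restriction to $Y$ of
$$q(t_0,z)-\eta|z|^2+\eta'\log|g(z)|$$
has a local maximum at a point $y'$ with $g(y')\ne0$, and $y'\to y$ as $\eta'\to0$. The point $y'$ lies in $Y_{\rm reg}$, and $dd^cq\le\eta I$ on $T_{y'}Y$. Hence $\omega$ is positive definite on $T_{y'}Y$, a contradiction. ∎

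## 4. The Cauchy problem

Stars denote upper and lower semicontinuous regularizations.

**Theorem 6.** *Assume (K) and that $\mu>0$ almost everywhere. Let $\varphi_0$ be continuous and $\omega_0$-psh. Let $\Phi$ be the supremum of the family $\mathcal S$ of subsolutions with initial value at most $\varphi_0$.*

*Then $\Phi$ is a subsolution, $\Phi_*$ is a supersolution, and $\Phi(0,\cdot)=\varphi_0$. On $[0,T)\times\operatorname{Amp}(\theta)$, the function $\Phi$ is continuous and is the unique bounded viscosity solution with initial value $\varphi_0$.*

The hypotheses include the data of [EGZ16, Theorem B], and when the class of $\theta$ is Kähler the conclusion is the same. In general, [EGZ16] also asserts continuity outside the ample locus, deducing it from the false part of Theorem A. We do not prove that assertion. For the Kähler–Ricci flow on log terminal varieties it was established by Cho and Choi [CC], by other methods.

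*Proof.* We first work on $[0,S)$ with $S<T$.

*Lower barriers.* We quote two elliptic facts.

- There is a bounded $\theta$-psh function $\chi$ whose Bedford–Taylor measure $(\theta+dd^c\chi)^n$ is a smooth positive volume form $\nu$ [EGZ09].
- Such a function satisfies $(\theta+dd^cq)^n\ge\nu$ wherever $q$ touches it from above [EGZ11, Section 1].

Hence $\varphi_-=\chi-C_1(1+t)$ belongs to $\mathcal S$ for large $C_1$.

Take $\rho\le0$ with analytic singularities and $\theta+dd^c\rho\ge\kappa$, where $\kappa$ is a Kähler form. Put
$$\Omega=\{\rho>-\infty\},\qquad g=(1-\varepsilon)\varphi_0+\varepsilon\big(\rho-\sup|\varphi_0|\big)\le\varphi_0.$$
There is $t_\varepsilon>0$ such that, for $t\le2t_\varepsilon$,
$$\omega_t+dd^cg\ge\omega_t-\omega_0+\varepsilon\kappa\ge\varepsilon\kappa/2.$$
For large $C$, the function $g-Ct$ therefore satisfies the subsolution inequality for $t<2t_\varepsilon$, and it lies strictly below $\varphi_-$ for $t\ge t_\varepsilon$. So $\max(g-Ct,\varphi_-)\in\mathcal S$. Since $g$ is continuous on $\Omega$, letting $\varepsilon\to0$ gives $\Phi_*(0,\cdot)\ge\varphi_0$ on $\Omega$.

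*Upper barriers.* Suppose $\mu(x_0)>0$. Let $\Gamma$ be the Green function of $\kappa$ with pole $x_0$, normalized so that $\Gamma\to-\infty$ at $x_0$ and $\operatorname{tr}_\kappa dd^c\Gamma=-1$ elsewhere. Choose a smooth $\zeta\ge0$ on $\mathbb R$ with $\zeta(r)=0$ for $r\le0$ and $\zeta(r)=r$ for $r\ge1$.

Put $\beta=\zeta(\Gamma+L)$. This function is smooth and nonnegative, and $\beta(x_0)=0$. For large $L$ it satisfies $\operatorname{tr}_\kappa dd^c\beta=-1$ outside a compact set $K\subset\{\mu>0\}$.

Let $p\ge\varphi_0$ be any smooth function. For large $N$, the form $\omega_t+dd^c(p+N\beta)$ has negative trace off $K$, so the supersolution condition is vacuous there. On $K$, the form $\mu$ has a positive lower bound. Hence $p+N\beta+Ct$ is a smooth supersolution for large $C$.

By Theorem 2(b), this supersolution dominates $\Phi$. So $\Phi$ is bounded and $\Phi^*(0,x_0)\le p(x_0)$. As $p$ and $x_0$ were arbitrary, $\Phi^*(0,\cdot)\le\varphi_0$ almost everywhere.

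Applying (5) to the members of $\mathcal S$ gives, in a coordinate chart and for $0<t<S$,
$$\Phi(t,z)\le\frac1{|B_r|}\int_{B_r(z)}\Phi^*(t,\cdot)+Cr^2,$$
with $C$ independent of $t$. Let $(t,z)\to(0,x)$, use Fatou's lemma, and then let $r\to0$. Together with $\Phi(0,\cdot)\le\varphi_0$, this gives $\Phi^*(0,\cdot)\le\varphi_0$ everywhere.

*Perron's method.* We follow the standard argument [CIL, Section 4]. The usc regularization of a bounded supremum of subsolutions is a subsolution. Hence $\Phi^*\in\mathcal S$, and so $\Phi=\Phi^*$. Since $\Phi$ is usc and $\Omega$ is dense, $\Phi(0,\cdot)=\varphi_0$ on all of $X$.

Suppose the supersolution inequality for $\Phi_*$ fails for a test function $q$ at $(t_0,x_0)$, normalized so that $q=\Phi_*$ there. Then $\omega_t+dd^cq>0$ and $q$ is a strict classical subsolution nearby. Take coordinates centered at $x_0$. For small $\eta$ and $r$, replace $\Phi$ on $\{|z|^2+(t-t_0)^2<r^2\}$ by
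$$\max\big\{\Phi,\ q+\eta\big(r^2/2-|z|^2-(t-t_0)^2\big)\big\}.$$
This gives a member of $\mathcal S$ that exceeds $\Phi$ somewhere, which is impossible. So $\Phi_*$ is a supersolution.

Theorem 1 now gives $\Phi\le\Phi_*$ on $[0,S)\times\Omega$, so $\Phi$ is continuous there. The same theorem gives uniqueness there, and the sets $\Omega$ cover $\operatorname{Amp}(\theta)$.

Finally, the envelopes for different $S$ agree over $\Omega$ by uniqueness, and hence everywhere by (5). They glue to a subsolution on $X_T$ that dominates every member of $\mathcal S$, and which is therefore $\Phi$. ∎
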